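\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\Obar}{\overline{\Omega}}
\newcommand{\Tbar}{\overline{\Theta}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\strata}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rthm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{teleman}{Reconstruction Theorem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
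\newtheorem{ex}{Example}

\begin{document}

\title{Tautological relations from arbitrary degenerations of
  semisimple cohomological field theories and from spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Janda proved that the tautological relations from the equivariant
  Gromov--Witten theory of $\PP^m$ imply the $(m+2)$-spin relations. We
  determine all generically semisimple cohomological field theories over
  a normal base, with or without unit, whose relations imply the spin
  relations. They are those whose discriminant has a reduced component
  transverse to the Frobenius manifold, and equivalently those which
  yield Mumford's relation in genus two. We also show that the spin
  relations do not imply the relations of all generically semisimple
  theories. In fact every tautological relation in cohomology is
  obtained from such a theory over a singular curve.
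\end{abstract}

\section{Introduction}

The tautological ring of $\Mbar_{g,n}$, whose study goes back to Mumford
\cite{Mu83}, is spanned by the classes of decorated stable graphs. These
graphs form a basis of the \emph{strata algebra} $\strata_{g,n}$. In this
article a \emph{tautological relation} is an element of the kernel
$\cI_{g,n}$ of the map $\strata_{g,n} \to H^*(\Mbar_{g,n},\QQ)$.

Many relations come from cohomological field theories (CohFTs) over a
ring $A$ which are semisimple at the generic point. The Givental--Teleman
classification \cite{Gi01,Te12} writes such a theory as a sum over graphs
with coefficients in the fraction field of $A$. The theory itself is
defined over $A$, so the polar part of the sum is a relation. Witten's
$3$-spin class gives Pixton's relations \cite{Pi12,PPZ15} in this way, and
the $r$-spin class gives the relations of \cite{PPZ19}.

The comparison of different theories was started by Janda \cite{Ja14}. He
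showed that the relations from equivariant $\PP^m$ imply the $(m+2)$-spin
relations, and that certain specializations of the two sets are
equivalent. In \cite{Ja18} he compared a general theory with the $3$-spin
theory near a point where two idempotents collide. He concluded that every
convergent, generically semisimple CohFT with unit and nonempty
discriminant gives exactly Pixton's relations. This statement is about
families obtained by moving along the Frobenius manifold. It does not
cover other degenerations, such as a Novikov variable tending to zero, or
the deformations of the negative spin theories in \cite{CGG}. Genlik and
Janda \cite{GJ} proved that the relations from the latter follow from
Pixton's, using a limit argument and an extension of \cite{Ja18} to
non-flat units.

\medskip

It is natural to ask whether every degeneration of a semisimple CohFT
gives exactly the spin relations. This consists of two implications, and
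our main results treat one each. Call a component of the discriminant a
\emph{fold} if it has multiplicity one and is transverse to some direction
of the Frobenius manifold.

\begin{rthm}[rough version]
  Over a normal base, the relations from a generically semisimple CohFT
  imply the spin relations if and only if they imply Mumford's relation on
  $\Mbar_2$, and this happens if and only if there is a fold.
\end{rthm}

\begin{rthm}[rough version]
  Every tautological relation is obtained from a generically semisimple
  CohFT with unit over a curve singularity.
\end{rthm}

Theorem~\ref{thm:fold} assumes no unit, no homogeneity and no convergence.
In Section~\ref{sec:example} we construct a convergent theory with unit
whose discriminant is nonempty and has no fold. Its relations are strictly
weaker than Pixton's, so \cite[Theorem~3.3.6]{Ja18} needs an additional
hypothesis. The step that fails there is the assertion that only two
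idempotents collide at a general point of the discriminant. We do not use
that theorem, but Section~\ref{sec:fold} is an algebraic version of the
local comparison in its proof.

It was noted in \cite{Ja14} that if Pixton's relations were complete, they
would imply the relations from all semisimple CohFTs.
Theorem~\ref{thm:all} is the converse in cohomology. Canning, Kong,
Pandharipande, Petersen, Pixton and Schmitt \cite{CKPPPS} recently found a
relation on $\Mbar_{2,14}$ outside Pixton's ideal. Hence there is a
generically semisimple CohFT whose relations are strictly stronger than
the spin relations.

The base in Theorem~\ref{thm:all} is integral, as required in
\cite{Ja14}, but it is not normal. We have not been able to decide whether
a theory over a normal base can give more than Pixton's relations. Our
last result shows that a negative answer would include a completeness
statement for Pixton's relations.

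\begin{rthm}[rough version]
  Every tautological relation which is a multiple of $\lambda_g$ is
  obtained from a generically semisimple CohFT with unit over the affine
  line.
\end{rthm}

Theorem~\ref{thm:fold} also applies to Chow-valued theories for which
reconstruction holds, since their graph sums are determined by their
images in cohomology. The other two theorems are about cohomology.

\medskip

Section~\ref{sec:cohft} sets up the reconstruction formula and contains
the precise statements. Section~\ref{sec:disc} studies a general point of
the discriminant. The two directions of Theorem~\ref{thm:fold} are proven
in Sections~\ref{sec:fold} and~\ref{sec:nofold}, and
Theorems~\ref{thm:all} and~\ref{thm:lambda} in Sections~\ref{sec:all}
and~\ref{sec:lambda}. The last two proofs use that semisimple theories
fill out the strata algebra, which we show in Appendix~\ref{sec:span}.

\section{Cohomological field theories} \label{sec:cohft}

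\subsection{Definitions}

Let $A$ be an integral $\QQ$-algebra with fraction field $K$, and let $V$
be a free $A$-module of rank $N$ with a perfect symmetric pairing $\eta$.
A \emph{CohFT} over $A$ is a system of $S_n$-equivariant tensors
\begin{equation*}
  \Omega_{g,n} \in H^*(\Mbar_{g,n},\QQ) \otimes (V^*)^{\otimes n}
\end{equation*}
whose pull-backs along gluing maps are given by contraction with
$\eta^{-1}$. A \emph{unit} is a vector $\one$ such that
$\Omega_{0,3}(v,w,\one) = \eta(v,w)$ and inserting $\one$ is pull-back
along the forgetful map. We assume that there is a unit only when we say
so. Gluing maps are denoted by $\xi$ and forgetful maps by $\pi$.

The quantum product is given by $\eta(u \star v, w) = \Omega_{0,3}(u,v,w)$.
The \emph{discriminant} $\disc \in A$ is the determinant of the trace form
of $\star$ divided by the determinant of $\eta$. The theory is
\emph{generically semisimple} if $\disc \neq 0$. Over $\overline K$ there
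is then a basis of orthogonal idempotents $\epsilon_i$. We put
\begin{equation*}
  \Delta_i = \eta(\epsilon_i,\epsilon_i)^{-1}, \qquad
  e_i = \Delta_i^{1/2}\epsilon_i, \qquad
  \nabla u_i = \Delta_i\epsilon_i, \qquad
  du_i = \eta(\nabla u_i, \cdot).
\end{equation*}
The $e_i$ are orthonormal, the $du_i$ are the characters of the algebra,
and $\disc = \prod_i \Delta_i$.

\subsection{Reconstruction}

A \emph{datum} $(L,y)$ over a field consists of series of linear forms
$L_i(z) = \sum_k L_{i,k}z^k$ and invertible scalar series $y_i(z)$, for
$1 \le i \le N$, such that $\eta^{-1}(L_i(z),L_j(-z)) = \delta_{ij}$. Write
\begin{equation*}
  y_i(z) = \Delta_i^{-1/2}\exp\Big(-\sum_{k \ge 1} a_{i,k}z^k\Big), \qquad
  E_{ij}(z,z') = \frac{\delta_{ij} - \eta^{-1}(L_i(z),L_j(z'))}{z+z'}.
\end{equation*}
The \emph{graph sum} $\Obar_{g,n}(v_1,\dotsc,v_n)$ of the datum is a sum
in the strata algebra over stable graphs $\Gamma$ and colorings of their
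vertices by $\{1,\dotsc,N\}$. Each term has weight $1/|\Aut\Gamma|$ and is
decorated by
\begin{itemize}
\item $\Delta_i^{(2h-2+m)/2}\exp(\sum_k a_{i,k}\kappa_k)$ at a vertex of
  color $i$, genus $h$ and valence $m$,
\item $L_i(\psi)(v_l)$ at the $l$-th leg, if its vertex has color $i$,
\item $E_{ij}(\psi,\psi')$ at an edge between the colors $i$ and $j$.
\end{itemize}
This is a semisimple CohFT with $L_{i,0} = \eta(e_i,\cdot)$. If
$L_i = \eta(e_i,R^{-1}(z)\,\cdot)$ and $y_i = L_i(\one)$, it is the usual
theory with unit obtained by letting the $R$-matrix act on the topological
field theory.

\begin{teleman}[Teleman \cite{Te12}; see also \cite{CGG}]
  Over an algebraically closed field of characteristic zero, the classes
  $\Omega_{g,n}$ with $n \ge 1$ of a semisimple CohFT, with or without
  unit, are given by the graph sum of a datum.
\end{teleman}

The datum can be read off from the theory. Modulo $\psi_1$, the
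restriction of $\Omega_{g,2}(e_i,v)$ to $M_{g,2}$ is
\begin{equation} \label{eq:readoff}
  \Delta_i^g\exp\Big(\sum_k a_{i,k}\kappa_k\Big)L_i(\psi_2)(v),
\end{equation}
and the monomials in $\kappa$- and $\psi$-classes of a given degree are
linearly independent for large $g$ \cite{Lo96}. So the datum is unique up
to the order and the signs of the $e_i$. It is defined over the \'etale
cover of $A[\disc^{-1}]$ on which the $e_i$ are defined. Consequently
$\Obar$ is canonical, has coefficients in $A[\disc^{-1}]$, and commutes
with base change.

Push-forward and pull-back along $\xi$ and $\pi$ lift to the strata
algebras and satisfy the projection formula there. The proof of the gluing
axiom in \cite[Section~2]{PPZ15} is formal, so that $\Obar$ satisfies this
axiom in the strata algebra.

\subsection{Frobenius manifolds and the quantum differential equation}

\begin{lem} \label{lem:forget}
  The element $\pi_*(\psi_{n+1}^k\Obar_{g,n+1}(v_1,\dotsc,v_n,w))$ is the
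  derivative of $\Obar_{g,n}(v_1,\dotsc,v_n)$ for the following variation
  of the datum. For $k \ge 1$ it is $\dot L_i = 0$,
  $\dot y_i = -z^{k-1}L_i(w)$. For $k = 0$ it is
  \begin{equation} \label{eq:qde}
    z\dot L_i(v) = du_i(w)L_i(v) - L_i(w \star v), \qquad
    z\dot y_i = du_i(w)y_i - L_i(w).
  \end{equation}
\end{lem}
\begin{proof}
  With $\kappa_0 = 2h-2+m$, the vertex factor is
  $\exp(-\sum_{a \ge 0}\kappa_a[z^a]\log y_i)$. Suppose the new leg lies
  on a vertex which stays stable when the leg is forgotten. Since
  $\kappa_a = \pi^*\kappa_a + \psi_{n+1}^a$, the vertex and the leg
  contribute the pull-back of the old vertex factor times
  $z^kL_i(w)/y_i$ at $z = \psi_{n+1}$. The positive powers of
  $\psi_{n+1}$ push forward to $\kappa$-classes and give the variation of
  $y_i$. For $k \ge 1$ there are no other terms.

  For $k = 0$ put $x_i = du_i(w)$. There remain the string equation,
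  applied to the constant term $x_i$, and the contraction of trivalent
  rational vertices. At a leg these give
  \begin{equation*}
    x_i\frac{L_i(v)-L_{i,0}(v)}z + \sum_l E_{il}(z,0)\,x_l\,L_{l,0}(v),
  \end{equation*}
  and at an edge they give
  \begin{equation*}
    x_i\frac{E_{ij}-E_{ij}(0,z')}z + x_j\frac{E_{ij}-E_{ij}(z,0)}{z'}
    + \sum_l E_{il}(z,0)\,x_l\,E_{lj}(0,z').
  \end{equation*}
  Substituting $zE_{il}(z,0) = \delta_{il}-L_i(z)(e_l)$ turns these into
  $\dot L_i(v)$ and $\dot E_{ij}$.
\end{proof}

Let $\tau$ be a formal point of $V$ and
$\hat A = A[\![\tau^1,\dotsc,\tau^N]\!]$. The deformed theory
\begin{equation} \label{eq:shift}
  \Omega^\tau_{g,n}(v_1,\dotsc,v_n) = \sum_{k \ge 0}\frac1{k!}
  \pi_*\Omega_{g,n+k}(v_1,\dotsc,v_n,\tau,\dotsc,\tau)
\end{equation}
is a CohFT over $\hat A$. A vector $w$ acts on $\hat A$ as a derivation
$\partial_w$, and we regard linear forms on $V$ as one-forms. By
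Lemma~\ref{lem:forget}, the derivation $\partial_w$ and the variation
\eqref{eq:qde} have the same effect on the classes $\Omega^\tau_{g,n}$. By
\eqref{eq:readoff} they agree on the datum of $\Omega^\tau$. This is the
quantum differential equation. It implies that \eqref{eq:shift} also holds
for $\Obar^\tau$ and $\Obar$ in the strata algebra.

We record some consequences. By \eqref{eq:qde},
\begin{equation} \label{eq:J}
  L_i/y_i = du_i - z\,d\log y_i = du_i + \tfrac z2\,d\log\Delta_i + O(z^2).
\end{equation}
The same equations show that $\partial_w(L_i(v)/y_i)$ is symmetric in $v$
and $w$, so $du_i$ is closed. Put $r_{ij} = E_{ij}(0,0) = -L_{i,1}(e_j)$.
The coefficients of $z$ and $z^2$ in \eqref{eq:qde} give
\begin{equation} \label{eq:rot}
  \eta(de_i,e_j) = r_{ij}(du_j-du_i), \qquad
  dr_{ii} = \sum_{j \neq i} r_{ij}^2(du_j-du_i).
\end{equation}
The two graphs for $\Mbar_{1,1}$ give Givental's formula
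\begin{equation} \label{eq:G}
  dG := \int_{\Mbar_{1,1}}\Omega^\tau_{1,1}
  = \frac1{48}\,d\log\disc + \frac12\sum_i r_{ii}\,du_i.
\end{equation}
This one-form has coefficients in $\hat A$. Evaluating \eqref{eq:J} on
$\nabla u_i$ gives
$\Delta_i(a_{i,1}-r_{ii}) = \frac12 d\log\Delta_i(\nabla u_i)$, and hence
\begin{equation} \label{eq:a1}
  \Delta_ia_{i,1} =
  \Big(2\,dG - \frac1{24}\,d\log\disc + \frac12\,d\log\Delta_i\Big)(\nabla u_i).
\end{equation}

\subsection{Relations from CohFTs}

A \emph{tautological ideal} $\cJ$ is a system of ideals
$\cJ_{g,n} \subseteq \strata_{g,n}$ which is closed under relabeling and
under push-forward along $\pi$ and $\xi$. For a separating node only one
of the two factors has to lie in $\cJ$. We say that $\Obar$ is
\emph{regular modulo} $\cJ$ if, for all $n \ge 1$ and $v_l \in V$, the
image of $\Obar_{g,n}(v_1,\dotsc,v_n)$ lies in
$(\strata_{g,n}/\cJ_{g,n}) \otimes A$.

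\begin{defi}[\cite{Ja14,Ja18,GJ}]
  The ideal $\cI^\Omega \subseteq \cI$ of \emph{relations obtained from}
  $\Omega$ is the smallest tautological ideal modulo which $\Obar$ is
  regular.
\end{defi}

It is generated by the images of the $\Obar_{g,n}(v_1,\dotsc,v_n)$ under
the $\QQ$-linear maps $K \to \QQ$ which vanish on $A$. If there is a unit,
nothing is lost by omitting $n = 0$, because
$\pi_*(\psi_1\Obar_{g,1}(\one)) = (2g-2)\Obar_{g,0}$. The ideal of a direct
sum of theories is the sum of their ideals. By \eqref{eq:shift}, the
theories $\Omega$ and $\Omega^\tau$ have the same ideal.

The $3$-spin theory is defined over $\QQ[s]$. Its algebra is
$\QQ[s][X]/(X^2-s)$, and its datum satisfies \eqref{eq:qde} with $w = X$
and the derivative $d/ds$. Its ideal is Pixton's ideal $\cP$ \cite{PPZ15}.
It contains Mumford's relation
$\kappa_1-\frac15\delta_0-\frac75\delta_1$ on $\Mbar_2$.

If $A$ is normal and Noetherian, then so is $\hat A$.

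\begin{defi}
  A \emph{fold} of $\Omega$ is a component of the divisor
  $\{\disc(\Omega^\tau) = 0\}$ in $\Spec\hat A$ which has multiplicity one
  and dominates $\Spec A$.
\end{defi}

By Lemma~\ref{lem:closed} below, a component dominates $\Spec A$ exactly
when some $\partial_w$ is transverse to it. We can now state the theorems
precisely.

\begin{thm} \label{thm:fold}
  Let $\Omega$ be a generically semisimple CohFT, with or without unit,
  over a normal Noetherian domain $A \supseteq \QQ$. The following are
  equivalent:
  \begin{enumerate}
  \item[(a)] $\cP \subseteq \cI^\Omega$;
  \item[(b)] $\cI^\Omega_{2,0}$ contains Mumford's relation;
  \item[(c)] $\Omega$ has a fold.
  \end{enumerate}
  If these hold and all components of the discriminant of $\Omega^\tau$
  are folds, then $\cI^\Omega = \cP$.
\end{thm}

\begin{ex}
  Suppose that $\disc$ vanishes at a point of $\Spec A$ and that some
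  $\partial_w\disc$ does not. Then every component through this point is a
  fold. This test only involves $\Omega_{0,3}$ and $\Omega_{0,4}$. If $A$
  is regular, every component meets $\{\tau = 0\}$ in a divisor. So all
  components are folds if the test succeeds at each generic point of
  $\{\disc = 0\} \subset \Spec A$. For the two theories of \cite{Ja14} it
  succeeds with $\partial/\partial t^1$ and $q\,\partial/\partial q$
  respectively. We recover from \cite{Ja18} that the $(m+2)$-spin theory
  and equivariant $\PP^m$ both give $\cP$. Thus (a) says that the
  relations from $\Omega$ imply the $r$-spin relations, for one or
  equivalently for all $r \ge 3$.
\end{ex}

\begin{ex}
  For non-equivariant $\PP^m$ over $\QQ[q]$, the trace form has rank one
  along $q = 0$, and at $\tau = 0$ the discriminant is a nonzero constant
  times $q^m$. So the deformed discriminant is a unit times $q^m$, and
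  the relations do not imply the spin relations.
\end{ex}

\begin{thm} \label{thm:all}
  For each $(g,n)$ there is a $\CC$-subalgebra $A \subset \CC[\![t]\!]$ of
  finite codimension and a generically semisimple CohFT $\Omega$ with unit
  over $A$ such that $\cI^\Omega_{g,n} = \cI_{g,n}$.
\end{thm}

\begin{cor}
  There is a generically semisimple CohFT with unit over a one-dimensional
  Noetherian domain such that $\cI^\Omega \supsetneq \cP$.
\end{cor}
\begin{proof}
  By \cite{CKPPPS} we have $\cI_{2,14} \neq \cP_{2,14}$. Take the direct
  sum of the theory of Theorem~\ref{thm:all} for $(g,n) = (2,14)$ and the
  $3$-spin theory with $s$ a high power of $t$.
\end{proof}

Let $\bar\lambda_j \in \strata_{g,n}$ be the lift of $\lambda_j$ given by
Mumford's formula \cite{Mu83}, that is, the degree $j$ part of the graph
sum of the rank one theory $c(\mathbb E)$.

\begin{thm} \label{thm:lambda}
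  Let $\gamma \in \strata_{g,n}$ satisfy
  $\bar\lambda_g\gamma \in \cI_{g,n}$. Then there is a generically
  semisimple CohFT $\Omega$ with unit over $\CC[t]$ such that
  $\bar\lambda_g\gamma \in \cI^\Omega_{g,n}$.
\end{thm}

\section{A general point of the discriminant} \label{sec:disc}

In this section $A$ is normal and Noetherian, and all quantities refer to
$\Omega^\tau$. Fix a height one prime $\mathfrak q$ of $\hat A$ containing
$\disc$. Let $\cO$ be the completed strict henselization of
$\hat A_{\mathfrak q}$, with uniformizer $s$ and fraction field $F$. We
call a quantity \emph{regular} if its coefficients lie in $\cO$. The
valuation extends to $\overline F = \bigcup_e F(s^{1/e})$ with
$\ord s = 1$. We write $O(s^a)$ for terms of order at least $a$, and
$o(1)$ for terms of positive order. We write $f \sim h$ for
$f = h(1+o(1))$.

The derivations $\partial_w$ extend to $\cO$ and to $\overline F$. Writing
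$f \in \overline F^\times$ as a power of $s$ times a unit of
$\cO[s^{1/e}]$, we find
\begin{equation} \label{eq:dlog}
  d\log f = (\ord f + o(1))\frac{ds}s + O(1).
\end{equation}

\begin{lem} \label{lem:closed}
  The component $\mathfrak q$ dominates $\Spec A$ if and only if $ds$ is
  nonzero modulo $s$. In this case every closed one-form $\omega = o(1)$
  over $\overline F$ is a scalar multiple of a form $ds + O(s)$.
\end{lem}
\begin{proof}
  The form $ds$ vanishes modulo $s$ if and only if all $\partial_w$
  preserve $\mathfrak q$. If they do, the formula
  $f(0) = \sum_\alpha(-\tau)^\alpha\partial^\alpha f/\alpha!$ shows that
  $\mathfrak q$ contains all Taylor coefficients of its elements, so
  $\mathfrak q \cap A \neq 0$. Conversely, if
  $\mathfrak p = \mathfrak q \cap A \neq 0$, then
  $\mathfrak q = \mathfrak p[\![\tau]\!]$ because $\mathfrak q$ has height
  one, and this ideal is preserved.

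  For the second claim we may assume that $ds,d\tau^2,\dotsc,d\tau^N$ is a
  basis of the regular one-forms. The dual frame
  $\partial,Y_2,\dotsc,Y_N$ commutes, so
  $\partial(\omega(Y_a)) = Y_a(\omega(\partial))$. The derivation $Y_a$
  does not lower orders, and $\partial$ lowers a positive order by exactly
  one. Hence $\ord\omega(Y_a) \ge \ord\omega(\partial)+1$.
\end{proof}

The values of the $du_i$ on $V$ are eigenvalues of regular matrices, so
$du_i = O(1)$. Put $du_0 = 0$, and say that two distinct indices
$j,k \in \{0,\dotsc,N\}$ \emph{collide} if $du_j-du_k = o(1)$. Distinct
nonzero characters are linearly independent. So the rank of the trace form
modulo $s$ is the number of distinct nonzero reductions of the $du_i$. In
particular some pair collides.

\begin{lem} \label{lem:pair}
  Suppose that $\mathfrak q$ is a fold, or that some $ds(\nabla u_i)$ has
  order zero. Then, after renumbering, $\{1,2\}$ is the only colliding
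  pair, and
  \begin{equation*}
    V \otimes \cO \cong \cO[X]/(X^2-s^m) \times \cO^{N-2}, \qquad
    m = \ord\disc.
  \end{equation*}
\end{lem}
\begin{proof}
  At a fold the trace form has rank $N-1$ modulo $s$, so exactly one pair
  collides. If this were $\{0,1\}$, then $du_1$ would be Galois invariant
  and hence $O(s)$. This would give $\ord\disc \ge 2$.

  Now let $ds(\nabla u_i)$ have order zero. Then $ds$ and $du_i$ have
  nonzero reductions. If a pair $\{j,k\}$ not containing $i$ collided,
  then $(du_j-du_k)(\nabla u_i) = 0$ and Lemma~\ref{lem:closed} would give
  $ds(\nabla u_i) = O(s)$. So every colliding pair contains $i$. Hence
  there is only one, and it does not contain $0$.

  In both cases some element of $V \otimes \cO$ acts invertibly, so this
  algebra has an identity element. It splits as stated by Hensel's lemma,
  since all units of $\cO$ are squares.
\end{proof}

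In the situation of Lemma~\ref{lem:pair} we choose
$\partial \in V \otimes \cO$ such that $\partial s = 1$ and the numbers
$x_i = du_i(\partial)$ have distinct reductions, apart from $x_1$ and
$x_2$. By Lemma~\ref{lem:closed},
\begin{equation} \label{eq:diff}
  du_1-du_2 = (x_1-x_2)(ds+O(s)), \qquad \ord(x_1-x_2) = m/2.
\end{equation}

\begin{lem} \label{lem:tangent}
  If $\mathfrak q$ is not a fold, then $ds(\nabla u_i) = o(1)$ for all
  $i$.
\end{lem}
\begin{proof}
  Otherwise $\mathfrak q$ dominates $\Spec A$ and Lemma~\ref{lem:pair}
  applies. We show that $m = 1$ by Hertling's computation \cite{He} of the
  residue of $dG$, which we repeat in our setting.

  For $j \ge 3$ the vector $e_j$ is regular and $\Delta_j$ is a unit. We
  have $\nabla u_1-\nabla u_2 = s^{m/2}b$ with $b$ regular. Thus
  $\Delta_1+\Delta_2 = O(s^m)$ while $\ord(\Delta_1\Delta_2) = m$. It
  follows that $\Delta_1 \sim -\Delta_2$ has order $m/2$. Then
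  \begin{equation*}
    \eta(\partial\nabla u_1,\nabla u_2)
    = \eta(\partial(s^{m/2}b),\nabla u_2) + \tfrac12\partial\Delta_2
    \sim \Big(-\frac m2+\frac m4\Big)\frac{\Delta_2}s,
  \end{equation*}
  so $\eta(\partial e_1,e_2)^2 \sim -m^2/(16s^2)$. For $j \ge 3$ we have
  $\eta(\partial e_1,e_j) = -\eta(e_1,\partial e_j) = O(s^{-m/4})$. Now
  \eqref{eq:rot} and \eqref{eq:dlog} give
  \begin{equation*}
    \partial r_{11} \sim \frac{m^2}{16s^2(x_1-x_2)}, \qquad
    r_{11} \sim -\frac{m^2}{8(m+2)\,s\,(x_1-x_2)}.
  \end{equation*}
  Evaluating \eqref{eq:diff} on $\nabla u_1$ shows that
  $ds(\nabla u_1) \sim \Delta_1/(x_1-x_2)$, which has order zero. By
  \eqref{eq:G},
  \begin{equation*}
    dG(\nabla u_1) =
    \Big(\frac m{48}-\frac{m^2}{16(m+2)}+o(1)\Big)\frac{ds(\nabla u_1)}s.
  \end{equation*}
  The left hand side is $O(1)$, which forces $m = 1$.
\end{proof}

\section{Relations from a fold imply spin relations} \label{sec:fold}

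\begin{prop} \label{prop:local}
  Let $\mathfrak q$ be a fold and $\cJ$ a tautological ideal. Then
  $\Obar^\tau$ is regular at $\mathfrak q$ modulo $\cJ$ if and only if
  $\cP \subseteq \cJ$.
\end{prop}

Taking $\cJ = \cI^\Omega$ gives (c)$\Rightarrow$(a) in
Theorem~\ref{thm:fold}. Taking $\cJ = \cP$ gives the last statement of the
theorem, because $\hat A$ is normal and $\Obar^\tau$ has poles only along
the discriminant. As in \cite[Section~5]{Ja14} and \cite{Ja18}, the main
point of the proof is that a quotient of two $R$-matrices has no poles.

\begin{proof}
  \emph{The model.} We have $x_1-x_2 \in s^{1/2}\cO^\times$. The operator
  $\frac32+s\partial$ is bijective on $\cO$, so there is
  $u \in s^{3/2}\cO^\times$ with $\partial u = x_1-x_2$. Change the
  uniformizer so that $u = \frac43s^{3/2}$, and rescale $\partial$ so that
  again $\partial s = 1$. Then $x_1-x_2 = 2\sqrt s$.

  Consider the direct sum of the $3$-spin theory with parameter $s$ and
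  $N-2$ trivial theories of rank one. It lives on
  $V' = \cO[X]/(X^2-s) \times \cO^{N-2}$. We mark its quantities with a
  prime, and number them so that $du_1'(X) = \sqrt s$. The quotients
  $\Delta_i'/\Delta_i$ are units. Choose the signs of the data so that the
  square roots $\rho_i = y_i(0)/y_i'(0)$ are conjugate elements of
  $\cO[\sqrt s]$ for $i = 1,2$. For $i \ge 3$ they lie in $\cO$.

  Define a series $M(z)$ of maps from $V$ to $V'$ by $L_i = L_i' \circ M$.
  By uniqueness of the data, $M$ is Galois invariant and therefore defined
  over $F$. It satisfies $\eta'(M(z)v,M(-z)w) = \eta(v,w)$. Since
  $du_i' \circ M(0) = \rho_i\,du_i$, Lemma~\ref{lem:pair} shows that
  $M(0)$ is an isomorphism $V \otimes \cO \to V'$.

  \emph{The series $M$ is regular.} Let $C$ be the endomorphism of $V'$
  with blocks $X+\frac12(x_1+x_2),x_3,\dotsc,x_N$. Put
  $M(z)M(0)^{-1} = \sum_k H_kz^k$ and $\Xi = (\partial M(0))M(0)^{-1}$.
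  Comparing \eqref{eq:qde} for $L$ and $L'$ gives
  \begin{equation} \label{eq:H}
    [C,H_{k+1}] = \partial H_k + H_k\Xi, \qquad H_0 = 1.
  \end{equation}
  Suppose that $H_k$ is regular. Then so is $[C,H_{k+1}]$. On the
  off-diagonal blocks $[C,\cdot]$ is invertible over $\cO$. The
  $2 \times 2$ block of $H_{k+1}$ can be written as $a+bX+H'$ with
  $H'(1) = 0$, and then $H'(X) = -[X,H'](1)$ is regular. So $H_{k+1}$ is a
  regular matrix plus a matrix $Z$ with blocks $a+bX,c_3,\dotsc,c_N$.

  Let $Z'$ be a regular matrix of the same shape. Since $\Xi = [C,H_1]$,
  we have $\tr(Z'Z\Xi) = 0$. Multiplying \eqref{eq:H} for $k+1$ by $Z'$
  and taking the trace therefore shows that $\tr(Z'\partial Z)$ is
  regular. Thus $\partial a$, $2s\,\partial b+b$ and the $\partial c_j$
  are regular. None of these operators removes a pole, so $Z$ is regular.
  By induction $M$ is regular.

  \emph{The series $y_i$.} Define $\mathbf v(z)$ by
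  $y_i = L_i(\mathbf v)$. By \eqref{eq:qde} we have
  $z\partial_w\mathbf v = w \star \mathbf v-w$. If $w$ is the identity
  element of $V \otimes \cO$, this reads
  $\mathbf v = w+z\partial_w\mathbf v$. Hence $\mathbf v$ is regular.

  Multiply the $y_i'$ by units of $\cO$, the same for $i = 1,2$, to
  achieve $y_i'(0) \sim y_i(0)$. This multiplies the graph sum of each
  summand of the model by a unit. So the graph sum of $(L',y')$ is regular
  modulo $\cJ$ exactly when $\cP \subseteq \cJ$. Moreover
  $y_i = y_i'-L_i'(\mathbf w)$ for a regular series $\mathbf w(z)$.

  \emph{The graph sums.} By Lemma~\ref{lem:forget} and Taylor's formula,
  the graph sum of $(L',y)$ is obtained from the graph sum $\Obar'$ of
  $(L',y')$ as
  \begin{equation*}
    \sum_{k \ge 0}\frac1{k!}\pi_*\Obar'_{g,n+k}
    (v_1,\dotsc,v_n,\psi\mathbf w(\psi),\dotsc,\psi\mathbf w(\psi)).
  \end{equation*}
  This converges $s$-adically, because a graph sum is polynomial in
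  $y_i(0)^{-1}$ and the coefficients of $y_i$, and $y_i'(0) \sim y_i(0)$.
  The same holds with $y$ and $y'$ exchanged. So one of these two graph
  sums is regular modulo $\cJ$ if and only if the other is.

  Finally, the edge term of $L = L' \circ M$ is
  \begin{equation*}
    E_{ij} = E'_{ij} + (L_i'(z) \otimes L_j'(z'))
    \frac{\eta'^{-1}-(M(z) \otimes M(z'))\eta^{-1}}{z+z'}.
  \end{equation*}
  The graph sum of $(L,y)$ is therefore a sum over graphs with the graph
  sum of $(L',y)$ at the vertices and regular tensors at the legs and
  edges. The same holds in the other direction with $M^{-1}$. Such sums
  preserve regularity modulo $\cJ$.
\end{proof}

\section{Theories without folds} \label{sec:nofold}

\subsection{Mumford's relation}

The implication (a)$\Rightarrow$(b) is clear, so it remains to prove
(b)$\Rightarrow$(c). Assume that there is no fold.

For $\gamma \in \strata_{2,n}$ let $\phi_n(\gamma)$ be the coefficient of
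$\kappa_1$ in the push-forward of $\gamma$ to $\strata_{2,0}$. It vanishes
on graphs without a vertex of genus two. If $\gamma$ has genus two and
$\delta$ has genus zero, then
\begin{equation} \label{eq:tail}
  \phi_n(\xi_*(\gamma \otimes \delta)) = \phi_{n'}(\gamma)\int\delta,
\end{equation}
where $n' < n$ is the number of legs of $\gamma$. Define
$\cJ_{g,n} = \cI_{g,n}$ for $g \le 1$, $\cJ_{g,n} = \strata_{g,n}$ for
$g \ge 3$, and
\begin{equation*}
  \cJ_{2,n} = \{\gamma : \phi_n(\beta\gamma) = 0
  \text{ for all } \beta \in \strata_{2,n}\}.
\end{equation*}
By \eqref{eq:tail} and the projection formula, $\cJ$ is a tautological
ideal. It does not contain Mumford's relation. So it suffices to show that
$\Obar^\tau$ is regular modulo $\cJ$. We prove by induction on $n \ge 0$
that
\begin{equation*}
  f = \phi_n(\beta\,\Obar^\tau_{2,n}(v_1,\dotsc,v_n)) \in \hat A
\end{equation*}
for all $\beta \in \strata_{2,n}$ and $v_l \in V$.

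If $\beta$ is a graph with an edge, this follows from the gluing axiom,
\eqref{eq:tail} and the induction hypothesis. Modulo such graphs,
$\kappa_a$ is the sum of $\sum_l\psi_l^a$ and the pull-back of $\kappa_a$
from $\Mbar_2$. If $\beta$ is a multiple of this pull-back, then $f$ is
zero or is the degree zero part of a push-forward of a multiple of
$\Obar^\tau$. That part is determined by the cohomology class, so it lies
in $\hat A$. We may therefore assume that $\beta = \prod_l\psi_l^{k_l}$.

If some exponent vanishes, say $k_n$, then modulo graphs with an edge
$\beta$ is a pull-back from $\Mbar_{2,n-1}$. By Lemma~\ref{lem:forget},
the pull-back contributes $\partial_{v_n}$ applied to an expression
covered by the induction hypothesis.

So let all $k_l$ be positive; this includes the case $n = 0$. The
coefficient of $\kappa_1$ in $\Obar^\tau_{2,0}$ is
$\sum_i\Delta_ia_{i,1}$. By Lemma~\ref{lem:forget}, we obtain $f$ by
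replacing $y_i$ with $y_i-\sum_lt_lz^{k_l-1}L_i(v_l)$ in this sum and
taking the coefficient of $t_1\dotsm t_n$. By \eqref{eq:J} the replacement
gives
\begin{equation*}
  \sum_i\Big(\frac{\Delta_ia_{i,1}}{(1-p_i)^2}+\frac{p_i'}{(1-p_i)^3}\Big),
\end{equation*}
where
\begin{equation*}
  p_i = \sum_{k_l = 1}t_l\,du_i(v_l), \qquad
  p_i' = \Delta_i\sum_{k_l = 2}t_l\,du_i(v_l)
  + \frac12\sum_{k_l = 1}t_l\,d\Delta_i(v_l).
\end{equation*}
Fix a component of the discriminant. The $du_i$ and $\Delta_i$ are $O(1)$,
and $d\Delta_i$ has order greater than $-1$ by \eqref{eq:dlog}. By
\eqref{eq:a1}, \eqref{eq:dlog} and Lemma~\ref{lem:tangent}, the same is
true of $\Delta_ia_{i,1}$. Hence $\ord f > -1$. But
$f \in \hat A[\disc^{-1}]$, so its order is an integer. Thus $f$ has no
poles and lies in $\hat A$. This completes the proof of
Theorem~\ref{thm:fold}.

\subsection{A convergent example} \label{sec:example}

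\begin{prop} \label{prop:example}
  There is a convergent, generically semisimple CohFT with unit of rank
  $28$ which is not semisimple everywhere on its Frobenius manifold, and
  whose relations do not imply Mumford's relation.
\end{prop}
\begin{proof}
  Let $V = \CC[X]/(X^{28}-1)$, and let $\eta(a,b)$ be the coefficient of
  $X^{27}$ in $ab$. Give $1,X,\dotsc,X^{27}$ the degrees
  \begin{equation*}
    (d_0,\dotsc,d_{27}) = (0,1,2,3,\dotsc,3,4,5,6),
  \end{equation*}
  and put $\nu(X^k) = (d_k-3)X^k$. Then $\nu$ is skew and
  $\tr\nu^2 = 28$. The eigenvalues $x_i = du_i(X)$ are distinct, so the
  equation
  \begin{equation} \label{eq:hom}
    2z^2\frac{dL_i}{dz}(v)-zL_i(\nu v) = L_i(Xv)-x_iL_i(v)
  \end{equation}
  has a unique solution with $L_{i,0} = \eta(e_i,\cdot)$. This is the
  usual recursion for a homogeneous $R$-matrix, and its solution is
  symplectic \cite{Gi01,Te12}.

  Let $\Omega$ be the theory with unit over $\CC[s^{\pm1}]$ given by the
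  series $L_i(s^{-2}z) \circ s^\nu$. The degree $e$ part of
  $\Omega_{g,n}(X^{k_1},\dotsc,X^{k_n})$ is a constant class times
  \begin{equation} \label{eq:exponent}
    s^{6g-6-2e+\sum_l d_{k_l}}.
  \end{equation}
  Equation~\eqref{eq:hom} says that $d/ds$ is the variation \eqref{eq:qde}
  for $w = X$. So inserting $X$ and forgetting the marking is
  differentiation by $s$.

  We show by induction on $2g-2+n$ that no negative powers of $s$ occur in
  cohomology. For $(g,n) = (0,3)$ this holds because $d_a+d_b+d_c \ge 6$
  whenever $a+b+c \in \{27,55\}$. For $(1,1)$, equation~\eqref{eq:hom}
  gives $r_{ij} = \nu_{ij}/(x_j-x_i)$ and
  $2r_{ii} = \sum_{j \neq i}r_{ij}\nu_{ji}$ at $s = 1$. Hence
  $\sum_ir_{ii} = 0$ and $\sum_ix_ir_{ii} = -\frac14\tr\nu^2 = -7$. The
  discriminant is a multiple of $s^{168}$, so \eqref{eq:G} gives
  $dG(\one) = 0$ and $dG(X) = \frac{168}{48}-\frac72 = 0$. These are the
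  only terms for which \eqref{eq:exponent} is a negative power.

  In the remaining cases we may assume that no argument is $\one$. Let $p$
  arguments be equal to $X$, and consider a term $\gamma$ with a negative
  exponent. By \eqref{eq:exponent}, its dimension $c = 3g-3+n-e$ satisfies
  $2c < p$. By induction, $\gamma$ vanishes under pull-back to the
  boundary and under push-forward forgetting any one of these $p$
  markings. By Poincar\'e duality it suffices to see that
  $H^{2c}(\Mbar_{g,n})$ is spanned by push-forwards from the boundary and
  pull-backs along these $p$ forgetful maps.

  This is clear for $c = 0$. For $g \le 1$ it holds because the even
  cohomology is spanned by strata \cite{Ke92,Pe14}. For $g \ge 2$ we argue
  as in \cite{CLP}. The quotient of $H^{2c}(\Mbar_{g,n})$ by the boundary
  classes is the lowest weight part of $H^{2c}(M_{g,n})$. This is a
  quotient of the lowest weight part of $H^{2c}(\mathcal C^n)$, where
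  $\mathcal C^n$ is the $n$-th fiber power of the universal curve
  $\pi\colon \mathcal C \to M_g$. In each summand
  $H^j(M_g,\bigotimes_lR^{i_l}\pi_*\QQ)$ of $H^{2c}(\mathcal C^n)$, one of
  our $p$ markings has $i_l = 0$. So the $p$ pull-backs span
  $H^{2c}(\mathcal C^n)$, and the claim follows from the strictness of the
  weight filtration.

  Thus $\Omega$ is defined over $\CC[s]$, and it is the deformation of its
  fiber at $s = 0$ in the direction $X$. At $s = 1$ the Frobenius manifold
  is conformal with distinct canonical coordinates, so \eqref{eq:shift}
  converges on a polydisc independent of $(g,n)$ \cite{Du96}. Since only
  non-negative exponents \eqref{eq:exponent} occur, it converges there for
  all $|s| \le 1$.

  Let $\tau^k$ be the coordinate dual to $X^k$. The deformed discriminant
  does not depend on $\tau^0$. Its coefficient of a monomial
  $\prod_l\tau^{k_l}$ with all $k_l \ge 2$ is a constant times
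  $(s+\tau^1)^{168+\sum_l(d_{k_l}-2)}$. So it is a unit times
  $(s+\tau^1)^{168}$. There is no fold, and Theorem~\ref{thm:fold}
  applies.
\end{proof}

\section{All relations come from CohFTs} \label{sec:all}

We prove Theorem~\ref{thm:all}. The idea is to take a universal semisimple
theory of large rank, and to define it over a ring which contains the
coefficients of its cohomology classes and little else.

We may assume $n \ge 1$, since $(2g-2)\rho = \pi_*(\psi_1\pi^*\rho)$ for
$\rho \in \strata_{g,0}$. Put $d = 3g-3+n$ and $D = 2g-2+2n+3d$. By
Lemma~\ref{lem:span}, each element of a basis of $\cI_{g,n}$ has the form
$\Tbar_{g,n}(v_1,\dotsc,v_n)$ for a semisimple CohFT $\Theta$ with unit
over $\CC$. This element does not change if we truncate $\log R$ after
degree $d$, or add topological theories as direct summands. So we may
assume that all these $\Theta$ have the same rank $N_0$, an isotropic
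unit, and $\log R$ of degree at most $d$. Put $N = (D+n+1)N_0$.

\subsection{The universal theory}

Let $V = \CC\one \oplus V_1 \oplus \CC\one^*$ be a quadratic space of
dimension $N$, where $\one$ and $\one^*$ are isotropic, orthogonal to
$V_1$, and satisfy $\eta(\one,\one^*) = 1$. Give the three summands the
degrees $0,1,2$, and write $|a|$ for the degree of a homogeneous vector.

Consider all pairs consisting of a semisimple Frobenius product on
$(V,\eta)$ with identity $\one$ and a symplectic series
$R = \exp(r_1z+\dots+r_dz^d)$. Such products are parametrized by the
oriented orthonormal frames with all $\eta(e_i,\one) \neq 0$, so the pairs
form an irreducible family. Let $B$ be the ring of functions on this
family generated by $\eta(a \star b,c)$ and $\eta(a,r_kb)$. It is a
domain. The $R$-matrix action on the topological theory gives a CohFT
$\Omega$ with unit whose graph sum has coefficients in $B$.

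Let $t \in \CC^*$ act on the family through the isometry
$a \mapsto t^{|a|-1}a$, combined with scaling the product by $t$ and $z$
by $t^3$. This grades $B$. The two kinds of generators have weights
$|a|+|b|+|c|-2$ and $|a|+|b|-2+3k$. All non-constant generators have
positive weight, so $B_{\le D}$ is finite dimensional. The degree $e$ part
of $\Obar_{h,m}(a_1,\dotsc,a_m)$ has weight $2h-2+3e+\sum_l|a_l|$. In
particular the coefficients of $\Obar_{g,n}$ lie in $B_{\le D}$.

Let $\cA \subseteq B$ be the graded subalgebra generated by all integrals
\begin{equation} \label{eq:integrals}
  \int_c\Omega_{h,m}(a_1,\dotsc,a_m), \qquad
  c \in H_*(\Mbar_{h,m},\CC), \quad a_l \in V.
\end{equation}

\begin{lem} \label{lem:invariants}
  Let $x$ be a linear form on $\strata_{g,n}$ such that
  $x(\Obar_{g,n}(v_1,\dotsc,v_n)) \in \cA$ for all $v_l \in V$. Then $x$
  vanishes on $\cI_{g,n}$.
\end{lem}
\begin{proof}
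  The space $\cA_{\le D}$ is spanned by products of at most $D$ integrals
  \eqref{eq:integrals}. These integrals are components of tensors on
  $V_1$, and $O(V_1)$ acts compatibly on $B$. Since this group is
  reductive, $x(\Obar_{g,n}(v_1,\dotsc,v_n))$ can be written as an
  invariant polynomial which has degree at most $D$ in finitely many of
  these tensors and is multilinear in the $v_l$. By the first fundamental
  theorem of invariant theory, it is a linear combination of complete
  contractions.

  The inverse pairing of $V_1$ is
  $\eta^{-1}-\one \otimes \one^*-\one^* \otimes \one$. By the gluing
  axiom, a connected contraction of tensors \eqref{eq:integrals} with
  $\eta^{-1}$ is again of the form \eqref{eq:integrals}. So is $\eta$
  itself. We obtain an identity
  \begin{equation} \label{eq:identity}
    x(\Obar_{g,n}(v_1,\dotsc,v_n)) = \sum\prod\int_c\Omega_{h,m}(\dots).
  \end{equation}
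  Here each product has at most $D+n$ factors, the arguments are among
  $v_1,\dotsc,v_n,\one,\one^*$, and each $v_l$ occurs once in each
  product. By Witt's theorem, \eqref{eq:identity} holds for every
  semisimple theory of rank $N$ with isotropic unit and $\log R$ of degree
  at most $d$, and for every choice of $\one^*$.

  Let $\rho = \Tbar_{g,n}(v_1,\dotsc,v_n)$ be one of our basis elements.
  Fix a semisimple topological theory $\Theta_0$ of rank $N_0$ with
  isotropic unit. For $0 \le k \le D+n$, apply \eqref{eq:identity} to
  \begin{equation*}
    \Theta^{\oplus k} \oplus \Theta_0^{\oplus(D+n+1-k)},
  \end{equation*}
  with $v_l$ placed diagonally in the first $k$ summands and $\one^*$ a
  fixed vector in the last summand. The left hand side is $k\,x(\rho)$.
  Each factor on the right is an affine function of $k$. A factor
  containing some $v_l$ vanishes if it also contains $\one^*$, and
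  otherwise it is $k$ times its value for $\Theta$. Both sides are thus
  polynomials in $k$ of degree at most $D+n$, and they coincide. Their
  linear terms give
  \begin{equation*}
    x(\Tbar_{g,n}(v_1,\dotsc,v_n)) = \sum_{h,m}\int_{c_{h,m}}
    \Theta_{h,n+m}(v_1,\dotsc,v_n,\one,\dotsc,\one),
  \end{equation*}
  where the finitely many classes $c_{h,m}$ do not depend on $\Theta$.

  Dividing the pairing of $\Theta$ by a scalar $\hbar$ multiplies its genus
  $h$ part by $\hbar^{h-1}$. So the equation remains true if we keep only
  the terms with $h = g$. Their integrands are pull-backs of $\rho$, which
  vanishes in cohomology. Hence $x(\rho) = 0$.
\end{proof}

\subsection{Restriction to a curve}

Choose an injective homomorphism $\iota_0\colon B \to \CC[\![t]\!]$. For
example, send local coordinates at a smooth point of $\Spec B$ to
algebraically independent series in $t\CC[\![t]\!]$. Choose $M$ such that
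$\iota_0$ is injective on $B_{\le D}$ modulo $t^M$. Define
$\iota(b) = t^{Mw}\iota_0(b)$ for $b$ of weight $w$. Then $\iota$ induces
an injection of $B/B_{>D}$ into $\CC[\![t]\!]/(t^{M(D+1)})$. Put
\begin{equation*}
  A = \iota(\cA)+t^{M(D+1)}\CC[\![t]\!].
\end{equation*}

The theory $\iota(\Omega)$ is defined over $A$. It is generically
semisimple because $\disc \in B$ is homogeneous and nonzero, and its graph
sum is $\iota(\Obar)$. Let $x$ be a linear form which vanishes on the
relations on $\Mbar_{g,n}$ obtained from this theory. Then $\iota$ maps
the elements $x(\Obar_{g,n}(v_1,\dotsc,v_n))$ of $B_{\le D}$ into $A$. By
injectivity they lie in $\cA$. By Lemma~\ref{lem:invariants}, $x$ vanishes
on $\cI_{g,n}$. This proves Theorem~\ref{thm:all}.

\section{Smooth bases} \label{sec:lambda}

The theory just constructed gives no relations once it is pulled back to
the normalization $\CC[\![t]\!]$ of its base. To prove
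Theorem~\ref{thm:lambda} we modify the module $V$ instead of the ring $A$.

Again we may assume $n \ge 1$. By Lemma~\ref{lem:span} we have
$\gamma = \Tbar_{g,n}(v_1,\dotsc,v_n)$ for a semisimple theory $\Theta$
with unit on a complex vector space $U$. Put
\begin{equation*}
  \mathcal R = \CC[t][X_0,\dotsc,X_{n-1},Y]/
  (X_0^{g+1}-t^3,\ X_1^2-t^3,\dotsc,X_{n-1}^2-t^3,\ Y^2-t^3).
\end{equation*}
Let $\theta\colon \mathcal R \to \CC[t]$ be the coefficient of
$X_0^gX_1\dotsm X_{n-1}Y$ in the monomial basis, and let $\alpha$ be
$2^n(g+1)$ times this monomial. Then $\theta(f) = \sum_pf(p)/\alpha(p)$,
where $p$ runs over the geometric points of the generic fiber. On
$U \otimes \mathcal R$ consider
\begin{equation} \label{eq:twist}
  \Obar_{h,m}(f_1w_1,\dotsc,f_mw_m) =
  \sum_j\theta(f_1\dotsm f_m\,\alpha^{h-j}X_0^j)\,
  \bar\lambda_j\,\Tbar_{h,m}(w_1,\dotsc,w_m).
\end{equation}
Generically this is a direct sum over $p$. The summand at $p$ is $\Theta$
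with its pairing divided by $\alpha(p)$, multiplied by the Chern
polynomial of $\mathbb E$ at $X_0(p)/\alpha(p)$. By Mumford's formula and
the gluing axiom, this multiplication is the action of a scalar $R$-matrix
in the strata algebra. So \eqref{eq:twist} is the graph sum of a
semisimple CohFT $\Omega$ with unit over $\CC(t)$. In cohomology only the
terms with $j \le h$ remain.

Let $W \subset U \otimes \mathcal R$ be the tensor product of $U$ with the
$\CC$-span of the basis monomials not involving $Y$. The pairing of
$\Omega$ makes $W$ and $YW$ isotropic and dual to each other, and it does
not depend on $t$. For $c \in H_*(\Mbar_{h,m+1},\CC)$ define an operation
$\mu_c\colon W^{\otimes m} \to W$ by
\begin{equation*}
  \eta(\mu_c(b_1,\dotsc,b_m),Yb) =
  \int_c\Omega_{h,m+1}(b_1,\dotsc,b_m,Yb)\Big|_{t = 0}.
\end{equation*}
Since $t^3$ divides $Y\alpha$, only the term $j = h$ contributes here.

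Let $W' \subseteq W$ be spanned by $\one$, by the vectors $u_l = X_lv_l$
for $1 \le l < n$, and by all $\mu_c(u_{l_1},\dotsc,u_{l_m})$. By the
gluing and unit axioms, $W'$ is closed under all $\mu_c$. It is graded by
the monomials in the $X_l$. Its part of degree $X_0^gX_1\dotsm X_{n-1}$
consists of the vectors $\mu_c(u_1,\dotsc,u_{n-1})$ with
$c \in H_*(\Mbar_{g,n},\CC)$. Such a vector pairs with $Yv_n$ to
$\int_c\lambda_g\gamma = 0$. So $Yv_n$ lies in the annihilator
$W'' \subseteq YW$ of $W'$.

Now let $V$ be the $\CC[t]$-module generated by
\begin{equation*}
  W', \qquad tW, \qquad YW, \qquad t^{-1}W''.
\end{equation*}
It contains $\one$, and its pairing is perfect. We claim that $\Omega$ is
defined over $\CC[t]$ on $V$. Insert generators of $V$, and suppose that
$k$ of them involve $Y$. These bring a pole of order at most $k$. If
$k \ge 2$, it is cancelled by the factor $t^{3\lfloor k/2\rfloor}$ of
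$Y^k$. If $k = 1$, the residue integrated over a cycle $c$ is the pairing
of an element of $\mu_c(W',\dotsc,W')$ with an element of $W''$, which is
zero. This proves the claim.

On the other hand, \eqref{eq:twist} gives
\begin{equation*}
  \Obar_{g,n}(u_1,\dotsc,u_{n-1},t^{-1}Yv_n) = t^{-1}\bar\lambda_g\gamma+\dotsb,
\end{equation*}
where the omitted terms are polynomial in $t$ or are multiples of some
$\bar\lambda_j$ with $j > g$. To remove the latter, add as a direct
summand the theory on $\CC[t][Y]/(Y^2-t^3)$ with graph sum
$\sum_j\theta(f_1\dotsm f_m(2Y)^{h-j})\bar\lambda_j$, where $\theta$ is the
coefficient of $Y$. For the arguments $(1,\dotsc,1)$ and $(Y,1,\dotsc,1)$,
its coefficients of negative powers of $t$ are nonzero multiples of all
the $\bar\lambda_j$ with $j > h$. The ideal of the direct sum therefore
contains $\bar\lambda_g\gamma$. This proves Theorem~\ref{thm:lambda}.

\appendix
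\section{Graph sums fill out the strata algebra} \label{sec:span}

\begin{lem} \label{lem:span}
  Let $n \ge 1$. Every element of $\strata_{g,n} \otimes \CC$ is of the
  form $\Tbar_{g,n}(v_1,\dotsc,v_n)$ for a semisimple CohFT $\Theta$ with
  unit over $\CC$.
\end{lem}
\begin{proof}
  Taking direct sums of theories shows that these elements form a linear
  subspace $\Sigma$. It is closed, since $\strata_{g,n}$ is finite
  dimensional.

  We first show that $\Sigma$ contains every graph sum formed from a
  finite set of colors, arbitrary invertible series $y_i$, arbitrary
  polynomial leg terms $f_{i,l}(z)$, and arbitrary polynomial edge terms
  with $E_{ij}(z,z') = E_{ji}(z',z)$. Let $d$ exceed $3g-3+n$ and the
  degrees of these polynomials. In a sufficiently large quadratic space
  $V$ choose linearly independent forms $L_{i,k}$, for $0 \le k \le d$,
  which do not span $V^*$ and satisfy
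  \begin{equation*}
    \sum_{k,k'}\eta^{-1}(L_{i,k},L_{j,k'})z^kz'^{k'}
    = \delta_{ij}-(z+z')E_{ij}(z,z').
  \end{equation*}
  Put $L_i = \sum_kL_{i,k}z^k$. By independence there are vectors $v_l$,
  $w_0$ and $w \neq 0$ with $L_i(v_l) = f_{i,l}$,
  $L_i(w_0) \equiv y_i \pmod{z^{d+1}}$ and $L_i(w) = 0$.

  The $L_i$ are orthonormal for the form $\eta^{-1}(L(z),L'(-z))$.
  Complete them to an orthonormal basis of $V^*[\![z]\!]$ by the
  Gram--Schmidt process. This is possible because invertible even series
  have even square roots. After a constant rotation of the new basis
  elements, each of them satisfies $L_{j,0}(w) \neq 0$. For large
  $c \in \CC$, this basis and the vector $\one = w_0+cw$ define a
  semisimple theory with unit. As $c \to \infty$, the vertex factors of
  the new colors tend to zero, and all other factors stay fixed. The limit
  is the desired graph sum.

  Next replace each color by several copies with the same leg and edge
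  terms and with various series $y$. The graph sum is polynomial in the
  multiplicities of these series, so it stays in $\Sigma$ for all complex
  values of the multiplicities. Thus the vertex factor of a color may be
  any linear combination of expressions
  $\hbar^{2h-2+m}\exp(\sum_ka_k\kappa_k)$. Only finitely many values of
  $2h-2+m$ and finitely many $\kappa$-monomials matter. So the vertex
  factor may be a multiple of a prescribed $\kappa$-monomial for one value
  of $2h-2+m$, and zero for all other values.

  Now take a decorated graph, and use one color for each of its vertices.
  Let the vertex factor of color $i$ select the value of $2h-2+m$ and the
  $\kappa$-monomial of vertex $i$, with a coefficient $t_i$. Let $f_{i,l}$
  be the $\psi$-decoration of leg $l$ if this leg lies on vertex $i$, and
  zero otherwise. For each edge $e$ from $i$ to $j$ with decoration
  $\psi^a\psi'^b$, add $t_ez^az'^b$ to $E_{ij}$ and $t_ez^bz'^a$ to
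  $E_{ji}$. The coefficient of $\prod_it_i\prod_et_e$ in the resulting
  graph sum lies in $\Sigma$, and it is a positive multiple of the given
  decorated graph.
\end{proof}

\end{document}
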